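\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\F{\mathbb F}
\def\CP{\mathbb{CP}}
\def\p{\mathcal P}
\def\LL{\mathcal L}
\def\HH{\mathrm H}
\def\one{\mathbf 1}
\def\la{\lambda}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\om{\omega}
\def\eps{\epsilon}
\def\del{\delta}

\begin{document}

\title{Bending deformations of polygons in $\E^3$, a point of weight zero and the Gassner representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Kapovich and Millson attached a flat connection $\nabla$ on the configuration space of $n$ points in $\C$ to each degenerate $n$-gon in $\E^3$. Using hypergeometric integrals, they proved that its monodromy is dual to a quotient of a specialized reduced Gassner representation. We give a short proof that uses no integrals. When a point of weight zero is added to the configuration, the monodromy becomes block triangular, and its off-diagonal block is the required intertwining operator. Liouville's theorem shows that this operator is invertible.
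\end{abstract}

\section{Introduction}

In \cite{KM2} Kapovich and Millson linearized the bending flows of \cite{KM1} and \cite{Kl} at a degenerate polygon, and they identified the resulting representation of the pure braid group $P_n$. The purpose of this note is to give a simpler proof of their three main theorems.

Fix positive numbers $r=(r_1,\dots,r_n)$. An $n$-gon with these side-lengths is a point $e=(e_1,\dots,e_n)$ of $\tilde N_r=\prod_i S^2(r_i)$ with $\sum_i e_i=0$. The moduli space $M_r$ is the set of such points modulo $SO(3)$. For $i\ne j$ the {\em bending field} $B_{ij}$ on $\tilde N_r$ has $i$-th component $e_j\times e_i$, $j$-th component $e_i\times e_j$, and all other components zero. Up to normalization it is the Hamiltonian field of $\|e_i+e_j\|^2$.

Suppose that $e$ is {\em degenerate}, that is, $e_i=\eps_ir_iu$ for a unit vector $u$ and signs $\eps_i=\pm1$. As in \cite[\S 5]{KM2}, the tangent space to $M_r$ at $e$ means
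$$
T_{\eps,r}=\Big\{\del\in T_e(\tilde N_r):\sum_i\del_i=0\Big\}\Big/\,T_e\big(SO(3)\cdot e\big).
$$
The fields $B_{ij}$ vanish at $e$, and their linearizations induce operators $A_{ij}$ on $T_{\eps,r}$. These operators represent the Malcev Lie algebra $\p_n$ of $P_n$, which is given by generators $X_{ij}=X_{ji}$ and the {\em infinitesimal braid relations}
\begin{equation}\label{braid}
[X_{ij},X_{kl}]=0,\qquad [X_{ij},X_{ij}+X_{jk}+X_{ki}]=0\qquad(i,j,k,l\ \hbox{distinct}).
\end{equation}

For a row vector $\la\in\C^n$ and $i\neq j$, the {\em Jordan--Pochhammer matrix} $J_{ij}=J_{ij}(\la)$ is the $n\times n$ matrix that has the block
$$
\begin{pmatrix}\la_j&-\la_j\\-\la_i&\la_i\end{pmatrix}
$$
in the rows and columns $i,j$ and is zero elsewhere. If $\one$ denotes the column of ones, then
\begin{equation}\label{kill}
J_{ij}\one=0,\qquad \la J_{ij}=0 .
\end{equation}
Let $\C^n_0$ be the space of rows with sum zero. When $\sum_j\la_j=0$, it follows from (\ref{kill}) that right multiplication by $J_{ij}$ acts on $W_\la=\C^n_0/\C\la$. In the statements below
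$$
\la_j=\sqrt{-1}\,\eps_jr_j ;
$$
these numbers sum to zero because the polygon is closed.

\medskip
{\bf Theorem A.} {\em The space $T_{\eps,r}$ carries a $\p_n$-invariant complex structure $J^\eps$ whose $\sqrt{-1}$-eigenspace $T^{1,0}_{\eps,r}\subset T_{\eps,r}\otimes\C$ is isomorphic to $W_\la$ as a $\p_n$-module.}

\medskip
Let $\C^n_*$ be the space of $n$-tuples of distinct points of $\C$, so that $P_n=\pi_1(\C^n_*)$, and put $\theta_{ij}=d\log(z_i-z_j)$. Let $\nabla$ be the connection on $\C^n_*\times T^{1,0}_{\eps,r}$ whose parallel sections are the solutions of $dF=\sum_{i<j}A_{ij}(F)\,\theta_{ij}$.

\medskip
{\bf Corollary.} {\em The connection $\nabla$ is flat. Under the isomorphism of Theorem A its parallel sections become the $W_\la$-valued solutions of the hypergeometric equation}
$$
dF=F\om,\qquad \om=\sum_{i<j}J_{ij}(\la)\,\theta_{ij}.
$$

Let $\ga_1,\dots,\ga_n$ be the standard counterclockwise generators of the free group $\F_n=\pi_1(\C-\{z_1,\dots,z_n\})$. Imposing the relation $\ga_1\cdots\ga_n=1$ gives $\Ga_n=\pi_1(\CP^1-\{z_1,\dots,z_n\})$. The formula $\chi(\ga_j)=e^{2\pi\sqrt{-1}\la_j}$ defines a character of both groups, and $\C_\chi$ denotes the corresponding one-dimensional module. Artin's action of $P_n$ on $\F_n$ descends to $\Ga_n$ and preserves $\chi$.

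\medskip
{\bf Theorem B.} {\em As a representation of $P_n$, the monodromy of $\nabla$ is isomorphic to $\HH_1(\Ga_n,\C_{\chi^{-1}})$.}

\medskip
{\bf Theorem C.} {\em The reduced Gassner representation, specialized at $t_j=e^{-2\pi\eps_jr_j}$, contains the $P_n$-fixed line $B^1(\Ga_n,\C_\chi)$. Its quotient by this line is dual to the monodromy of $\nabla$.}

\medskip
Theorem A is a direct calculation. We carry it out in \S\ref{lin}, following \cite{KM2} but using complex notation from the start. The substance lies in Theorems B and C. Their proof in \cite[\S\S 8, 9]{KM2}, modeled on \cite{Ko}, solves the hypergeometric equation by integrals over twisted cycles and differentiates the integrals by means of the Gauss--Manin connection. It then uses the computation of twisted cohomology by meromorphic forms \cite{DM} to see that all solutions have been found.

We do not solve the equation. Instead we write the dual equation for $n+1$ points, giving the new point the weight $0$. The loops of the new point then produce a cocycle on $\Ga_n$, and a $P_n$-equivariant map to $Z^1(\Ga_n,\C_\chi)$ can be read off from the monodromy. The only analytic tools are parallel transport, Laurent series and Liouville's theorem. The argument identifies the specialized reduced Gassner representation itself, before any quotient is taken (Theorem \ref{main}).

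The closest earlier work is that of Cousin and Moussard \cite[\S 6.2]{CM}. They use Schlesinger deformations of triangular systems of rank two to show that the braid action on twisted cohomology is, at least projectively, the monodromy of a logarithmic connection. The fact that the triangular Schlesinger equations are the Jordan--Pochhammer system is also in \cite[\S 4]{GL}. Our equation (\ref{fiber}) amounts to such a triangular system, so the underlying principle, isomonodromy, is the same as theirs. Here, however, Schlesinger's theory is not needed, since the lemma that makes $\nabla$ flat also applies to $n+1$ points. Moreover, a normalization at the regular point $\infty$ gives the linear equivalence that Theorems B and C require. Obtaining representations of braid groups from an extra strand is the idea of the Long--Moody construction \cite{L}; see \cite{H} for its infinitesimal form and for a general Riemann--Hilbert correspondence for the related middle convolution. Finally, the comparison of coefficients in Lemma \ref{inj} is adapted from the proof of \cite[Lemma 9.1]{KM2}. No result of these papers is used in our proofs.

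\section{The bending fields and the Jordan--Pochhammer matrices.}\label{lin}

The following lemma is classical, see \cite{A} and \cite{Ko}. We include the proof because it is important for us that $n$ and $\la$ are arbitrary.

\begin{lem}\label{flat}
For every $n$ and every $\la\in\C^n$ the matrices $J_{ij}(\la)$ satisfy the relations (\ref{braid}), and $d\om=\om\wedge\om=0$.
\end{lem}

\begin{proof}
Matrices supported on disjoint sets of indices commute. The second relation involves only three indices, so we may assume $n=3$. Then
$$
J_{12}+J_{23}+J_{31}=(\la_1+\la_2+\la_3)I-\one\la ,
$$
and this matrix commutes with each $J_{ij}$ by (\ref{kill}).

Clearly $d\om=0$. In $\om\wedge\om$ the terms coming from disjoint pairs of indices cancel. By (\ref{braid}) we have $[J_{ij},J_{jk}]=[J_{jk},J_{ki}]=[J_{ki},J_{ij}]$, so a triple $\{i,j,k\}$ contributes
$$
[J_{ij},J_{jk}]\,(\theta_{ij}\wedge\theta_{jk}+\theta_{jk}\wedge\theta_{ki}+\theta_{ki}\wedge\theta_{ij}).
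$$
With $a=z_i-z_j$, $b=z_j-z_k$, $c=z_k-z_i$, the form in parentheses equals $(a+b+c)\,da\wedge db/(abc)=0$.
\end{proof}

Now let $e_i=\eps_ir_iu$ and $\la_i=\sqrt{-1}\,\eps_ir_i$. Identify the plane $u^\perp$ with $\C$ so that $v\mapsto u\times v$ is multiplication by $\sqrt{-1}$. Then $T_e(\tilde N_r)=(u^\perp)^n$ becomes the space $\C^n$ of rows, and on $u^\perp$ the map $v\mapsto e_i\times v$ becomes multiplication by $\la_i$.

\begin{lem}\label{linear}
Under this identification $T_{\eps,r}=W_\la$ and $A_{ij}(\del)=\del J_{ij}(\la)$.
\end{lem}

\begin{proof}
The condition $\sum_i\del_i=0$ defines $\C^n_0$. The tangent space to the orbit consists of the vectors $(e_1\times v,\dots,e_n\times v)$, where we may take $v\in u^\perp$. Hence it is $\C\la$. The derivative of $e_j\times e_i$ in the direction $\del$ is
$$
e_j\times\del_i-e_i\times\del_j=\la_j\del_i-\la_i\del_j=(\del J_{ij})_i .
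$$
Interchanging $i$ and $j$ gives the $j$-th component, and the other components are zero.
\end{proof}

Let $J^\eps$ be multiplication by $\sqrt{-1}$ on $W_\la=T_{\eps,r}$. By the two lemmas the operators $A_{ij}$ satisfy (\ref{braid}) and commute with $J^\eps$. Therefore
$$
\del\mapsto \del\otimes1-J^\eps\del\otimes\sqrt{-1}
$$
is an isomorphism of complex $\p_n$-modules $W_\la\to T^{1,0}_{\eps,r}$. This proves Theorem A, and the Corollary follows from Lemma \ref{flat}.

\section{The dual equation with a point of weight zero.}

From now on we use only the following properties of $\la$:
\begin{equation}\label{hyp}
\sum_j\la_j=0,\qquad \la_j\notin\{0,1,2,\dots\}\quad(1\le j\le n).
\end{equation}
We multiply loops from left to right and define the monodromy of a loop to be the inverse of parallel transport along it. Thus monodromy is a left action of the fundamental group.

The equation dual to $dF=F\om$ is $dc=-\om c$, where $c$ is a column; indeed, the product $Fc$ of two solutions is constant. In coordinates it reads
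\begin{equation}\label{dual}
dc_i=\sum_{j\ne i}\la_j(c_j-c_i)\,d\log(z_i-z_j),\qquad 1\le i\le n .
\end{equation}
By (\ref{kill}) this equation preserves the hyperplane
$$
K=\Big\{c:\sum_j\la_jc_j=0\Big\},
$$
and $\one\in K$ is a constant solution. We write $c\mapsto gc$ for the monodromy of $g\in P_n$ on $K$. The subspaces $K$ and $\C\one$ are the annihilators of $\C\la$ and $\C^n_0$, so there is an isomorphism of monodromy representations
\begin{equation}\label{duality}
W_\la\cong(K/\C\one)^* .
\end{equation}

Now write the system (\ref{dual}) for the $n+1$ points $(\xi,z_1,\dots,z_n)$, with weights $(0,\la_1,\dots,\la_n)$ and unknowns $(f,c_1,\dots,c_n)$. Since the new weight is zero, the equations for $c$ do not change. There is one new equation,
\begin{equation}\label{extra}
df=\sum_j\la_j(c_j-f)\,d\log(\xi-z_j).
\end{equation}
We allow the new point to go to infinity, and put
$$
Y=\{(\xi,z)\in\CP^1\times\C^n_*:\ \xi\ne z_1,\dots,z_n\}.
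$$

\begin{lem}\label{ext}
The equations (\ref{dual}) and (\ref{extra}) define a flat holomorphic connection on the trivial bundle $Y\times(\C\oplus K)$. Along $\{\infty\}\times\C^n_*$ the equation (\ref{extra}) reduces to $df=0$.
\end{lem}

\begin{proof}
Over $\xi\ne\infty$ the connection is flat by Lemma \ref{flat}, applied to $n+1$ points. For $c\in K$ we have $\sum_j\la_j(c_j-f)=0$. Hence in (\ref{extra}) we may replace each $d\log(\xi-z_j)$ by
$$
d\log(\xi-z_j)-d\log\xi=d\log(1-wz_j),\qquad w=1/\xi .
$$
This form is holomorphic near $w=0$, and its pull-back to $\{w=0\}$ vanishes. So the connection extends to $Y$ as claimed, and it is flat there by continuity.
\end{proof}

\section{The monodromy representation and the action on cocycles.}

Fix a base-point $z\in\C^n_*$ and let $S=\CP^1-\{z_1,\dots,z_n\}$, so that $\Ga_n=\pi_1(S,\infty)$. The space $Z^1(\Ga_n,\C_\chi)$ of cocycles consists of the maps $D:\Ga_n\to\C$ with
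$$
D(\ga\ga')=D(\ga)+\chi(\ga)D(\ga').
$$
The subspace $B^1(\Ga_n,\C_\chi)$ of coboundaries is spanned by $1-\chi$, and the quotient is $\HH^1(\Ga_n,\C_\chi)$.

We recall the definition of Artin's action, see \cite{Bi}. Represent $g\in P_n$ by a smooth loop $z(t)$, $0\le t\le1$. Choose an isotopy $h_t$ of $\CP^1$, equal to the identity near $\infty$, with $h_0=\mathrm{id}$ and $h_t(z_j)=z_j(t)$. Then $\ga^g=h_1\circ\ga$ defines a right action of $P_n$ on $\Ga_n$, and also on $\F_n$ if the base-point of $\F_n$ is taken near $\infty$. This action sends each $\ga_j$ to a conjugate and fixes $\ga_1\cdots\ga_n$. The induced left action on cocycles is
\begin{equation}\label{action}
(gD)(\ga)=D(\ga^g).
\end{equation}

We regard $\ga\in\Ga_n$ as a loop in $S\times\{z\}\subset Y$ and $g\in P_n$ as a loop in $\{\infty\}\times\C^n_*\subset Y$. The square $(s,t)\mapsto(h_t(\ga(s)),z(t))$ lies in $Y$. Its bottom is $\ga$, its top is $\ga^g$, and both vertical sides are $g$. Hence
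\begin{equation}\label{square}
\ga\, g=g\,\ga^g\qquad\hbox{in }\pi_1(Y,(\infty,z)).
\end{equation}

We next find the monodromy of these loops on $\C\oplus K$. By Lemma \ref{ext},
\begin{equation}\label{Mg}
g\cdot(f,c)=(f,\,gc).
\end{equation}
Along $S\times\{z\}$ the vector $c$ is constant, and (\ref{extra}) is the ordinary differential equation
\begin{equation}\label{fiber}
\frac{d}{d\xi}(\Phi f)=\Phi\sum_j\frac{\la_jc_j}{\xi-z_j},\qquad \Phi=\prod_j(\xi-z_j)^{\la_j}.
\end{equation}
For $c=0$ its solutions are the multiples of $\Phi^{-1}$, and continuation along $\ga$ multiplies them by $\chi(\ga)^{-1}$. Since monodromy is inverse to continuation, we obtain
\begin{equation}\label{Mgamma}
\ga\cdot(f,c)=\big(\chi(\ga)f+D_c(\ga),\;c\big)
\end{equation}
for a number $D_c(\ga)$ that depends linearly on $c$.

\begin{lem}\label{equiv}
The assignment $c\mapsto D_c$ is a $P_n$-equivariant linear map $K\to Z^1(\Ga_n,\C_\chi)$, and $D_\one=1-\chi$.
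\end{lem}

\begin{proof}
Applying $\ga\ga'$ to $(0,c)$ gives $D_c(\ga\ga')=\chi(\ga)D_c(\ga')+D_c(\ga)$, so $D_c$ is a cocycle. Applying the two sides of (\ref{square}) to $(0,c)$ and using (\ref{Mg}) and (\ref{Mgamma}) gives
$$
\big(D_{gc}(\ga),\,gc\big)=\big(D_c(\ga^g),\,gc\big),
$$
so $D_{gc}=gD_c$. Finally, $(f,c)=(1,\one)$ is a constant solution. It is therefore fixed by $\ga$, which means that $\chi(\ga)+D_\one(\ga)=1$.
\end{proof}

\begin{lem}\label{inj}
If $D_c=0$ then $c=0$.
\end{lem}

\begin{proof}
If $D_c=0$ then $(0,c)$ is fixed by $\Ga_n$. Thus (\ref{fiber}) has a single-valued holomorphic solution $f$ on $S$ with $f(\infty)=0$. We show that each singularity $z_j$ of $f$ is removable. Put $x=\xi-z_j$ and write $\Phi=x^{\la_j}U$, where $U$ is holomorphic and nonzero at $x=0$. Expand $Uf=\sum_{m\in\mathbb Z}a_mx^m$ in a punctured disk. The left side of (\ref{fiber}) is
$$
x^{\la_j-1}\sum_{m\in\mathbb Z}(m+\la_j)\,a_mx^m ,
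$$
and the right side is $x^{\la_j-1}$ times a function holomorphic at $x=0$. So $(m+\la_j)a_m=0$ for $m<0$, and (\ref{hyp}) gives $a_m=0$ for $m<0$.

Hence $f$ is holomorphic on $\CP^1$, and $f\equiv f(\infty)=0$ by Liouville's theorem. Now (\ref{fiber}) says that $\sum_j\la_jc_j/(\xi-z_j)$ vanishes identically. Its residues $\la_jc_j$ are then zero, and $c=0$ because no $\la_j$ is zero.
\end{proof}

A cocycle on a free group is determined by its values on a basis, and these values are arbitrary. As $\Ga_n$ is free of rank $n-1$, we have $\dim Z^1(\Ga_n,\C_\chi)=n-1=\dim K$. The two lemmas therefore give

\begin{thm}\label{main}
If $\la$ satisfies (\ref{hyp}), then $c\mapsto D_c$ is an isomorphism of $P_n$-modules $K\to Z^1(\Ga_n,\C_\chi)$. It carries the fixed line $\C\one$ onto $B^1(\Ga_n,\C_\chi)$.
\end{thm}

By (\ref{duality}) and Theorem \ref{main}, the monodromy of $\nabla$ is dual to $\HH^1(\Ga_n,\C_\chi)$. The standard cochain complex of $\Ga_n$ with coefficients in $\C_\chi$ is the linear dual of the standard chain complex with coefficients in $\C_{\chi^{-1}}$, compatibly with all automorphisms of $\Ga_n$ that preserve $\chi$. Hence the dual of the $P_n$-module $\HH^1(\Ga_n,\C_\chi)$ is $\HH_1(\Ga_n,\C_{\chi^{-1}})$. This proves Theorem B.

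\begin{rem}
The hypergeometric integrals of \cite{KM2} can be recovered afterwards. Integrating (\ref{fiber}) along $\ga$, starting from the branch with $\Phi(\infty)=1$, gives
$$
D_c(\ga)=-\int_\ga\Phi\sum_j\frac{\la_jc_j}{\xi-z_j}\,d\xi .
$$
\end{rem}

\section{The Gassner representation.}

It remains to match $Z^1(\Ga_n,\C_\chi)$ with the definitions of \cite[\S 10]{KM2}. Let $\LL=\C[t_1^{\pm1},\dots,t_n^{\pm1}]$, with $\ga_j\in\F_n$ acting as multiplication by $t_j$. The {\em Gassner representation} is the $\LL$-module $Z^1(\F_n,\LL)$ with the action (\ref{action}) of $P_n$. The {\em reduced Gassner representation}, denoted $Z^1(\Ga_n,\LL)$, is the submodule of cocycles that vanish on $\ga_1\cdots\ga_n$. Its {\em specialization} at $t_j=\chi(\ga_j)$ is $Z^1(\Ga_n,\LL)\otimes_\LL\C$, where $t_j$ acts on $\C$ by $\chi(\ga_j)$.

\begin{lem}\label{spec}
This specialization is isomorphic to $Z^1(\Ga_n,\C_\chi)$ as a $P_n$-module.
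\end{lem}

\begin{proof}
The elements $y_i=\ga_1\cdots\ga_i$, $1\le i\le n$, form a basis of $\F_n$, and the images of $y_1,\dots,y_{n-1}$ form a basis of $\Ga_n$. Substituting $\chi(\ga_j)$ for $t_j$ turns an element of $Z^1(\Ga_n,\LL)$ into a $\C_\chi$-valued cocycle on $\F_n$ that vanishes on $y_n$. Since $\chi(y_n)=1$, this cocycle descends to $\Ga_n$. We obtain a map
$$
Z^1(\Ga_n,\LL)\otimes_\LL\C\longrightarrow Z^1(\Ga_n,\C_\chi),
$$
which is equivariant because $P_n$ acts on both sides by (\ref{action}). Evaluation on $y_1,\dots,y_{n-1}$ identifies it with the natural isomorphism $\LL^{n-1}\otimes_\LL\C\to\C^{n-1}$.
\end{proof}

For $\la_j=\sqrt{-1}\,\eps_jr_j$ we have $\chi(\ga_j)=e^{-2\pi\eps_jr_j}$. Lemma \ref{spec}, Theorem \ref{main} and (\ref{duality}) now prove Theorem C.

\end{document}
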